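\documentclass[preprint,aps]{revtex4}
\usepackage{amsmath,amssymb}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newcommand{\etal}{{\em et al.}}
\newcommand{\Tr}{\mathrm{Tr}}

\begin{document}
\title{The dimension of tripartite and bipartite entanglement in continuous-variable Gaussian systems}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that an entangled Gaussian state has no component of finite Schmidt rank. However it is written as a mixture of pure states, Gaussian or not, almost every member of the mixture has a Schmidt tail bounded below by an explicit exponential. This extends from rank one to every rank, and makes quantitative, the recent theorems which identify full inseparability with genuine multipartite entanglement for Gaussian states. For any fully inseparable three-mode Gaussian state, the entanglement dimension needed to reach a trace-norm error $\epsilon$ is of exact order $\log(1/\epsilon)$, even when the bipartition may vary within the mixture. We apply these results to the three optical systems compared with GHZ and W states by Olsen and Corney. For any nonzero squeezing and transmission, none of the outputs contains a GHZ, W or other finite-dimensional component. We also find that T states appear only in the two symmetric systems and only with loss, in a window which we determine exactly.
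\end{abstract}

\maketitle

\section{Introduction}
\label{sec:intro}

Three qubits can be entangled in two inequivalent ways, represented by the Greenberger-Horne-Zeilinger (GHZ) and W states~\cite{GHSZ,DVC}. Both names have been carried over to Gaussian continuous-variable (CV) states, along with the name T state for one whose entanglement is tripartite only~\cite{AI,ASI}. Olsen and Corney~\cite{OC} tested the analogy on three optical systems. From the quadrature variances of the pure outputs, they concluded that none is fully GHZ-like or W-like, and that each becomes a T state in part of its operating range.

More is now known about mixed Gaussian states. Leskovjanov\'a \etal~\cite{Lesk} conjectured that full inseparability implies genuine multipartite entanglement for these states, and this was proved by Yang \etal~\cite{Yang} and by Shchukin and van Loock~\cite{SvL}. Both proofs show that an entangled Gaussian state cannot have a separable component. They therefore concern Schmidt rank one, and do not exclude GHZ or W components, which have rank two. Shchukin and van Loock note that their argument does not exclude every finite rank, and that it supplies no explicit error tolerance. Covariance criteria certify finite lower bounds on the Schmidt number~\cite{SSV,Mishra}. Gao and Adesso have treated Gaussian optimality for the entanglement of formation~\cite{GA1} and for R\'enyi quantities~\cite{GA2}. Convex-roof measures of this kind constrain an average over a mixture, rather than each of its members.

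In this paper we exclude every finite rank, for any number of modes and including bound entangled states. We bound the Schmidt spectrum of the individual members of an arbitrary mixture. From this we obtain an explicit lower bound on the distance from a fully inseparable Gaussian state to all states of entanglement dimension $d$. For three modes, the exponential dependence of this bound on $d$ is optimal. We then return to the systems of Ref.~\cite{OC}, with loss included, and classify their outputs exactly.

Our method is to antisymmetrise $n$ copies of a pure component and apply a local filter, chosen so that the collective quadratures violate an ordinary variance inequality. This forces the existence of an $(n+1)$th Schmidt coefficient and controls its size. Choosing a point by maximising against a Gaussian envelope is the idea behind the rank-one argument of Yang \etal~\cite{Yang}. The symmetric polynomials we use are those of Gour's concurrence monotones~\cite{Gour}. Determinants have been used to exclude finite rank for Toeplitz operators~\cite{Luecking}, and our recursion in $n$ is modelled on the Toda identity for Wronskians. All results are analytic.

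\section{Classes of tripartite state}
\label{sec:classes}

A decomposition of a state $\rho$ is a probability measure $\mu$ on unit vectors such that
\begin{equation}
\rho=\int|\psi\rangle\langle\psi|\,d\mu(\psi).
\label{eq:decomp}
\end{equation}
The vectors need not be Gaussian. We allow continuous measures because these are unavoidable in infinite dimensions~\cite{HSW}.

Across a bipartition, or cut, $A|B$, we write $|\psi\rangle=\sum_j\sqrt{\lambda_j}\,|j\rangle_A|j\rangle_B$ with $\lambda_1\geq\lambda_2\geq\cdots$. The Schmidt tail is
\begin{equation}
\Lambda_d(\psi)=\sum_{j>d}\lambda_j .
\end{equation}
By the Eckart-Young theorem, this is the smallest squared distance from $\psi$ to a vector of Schmidt rank at most $d$.

The mixed GHZ and W classes~\cite{Acin} consist of mixtures of vectors obtained by local operators from $|000\rangle+|111\rangle$ and $|100\rangle+|010\rangle+|001\rangle$. Each such vector has rank at most two across every cut. More generally, we let ${\cal S}_d$ be the trace-norm closed convex hull of the pure states which have Schmidt rank at most $d$ across at least one cut. The cut may differ between members of the mixture. Then ${\cal S}_1$ is the set of biseparable states, and ${\cal S}_2$ contains the GHZ and W classes. The least $d$ with $\rho\in{\cal S}_d$ is the dimension of the genuine multipartite entanglement of $\rho$~\cite{Huber}.

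A state is fully inseparable if it is entangled across every cut, and fully separable if it is a mixture of products over all the parties. As in Ref.~\cite{OC}, we call a fully inseparable three-mode state a T state when all its two-mode reductions are separable.

\section{The inequalities}
\label{sec:inequalities}

\subsection{Quadrature variances}

We collect the quadratures $\hat X_j=\hat a_j+\hat a_j^\dag$ and $\hat Y_j=-i(\hat a_j-\hat a_j^\dag)$ of $m$ modes into a vector $\hat R$. From now on $\rho$ is Gaussian, with covariance matrix $V>0$, and its means have been set to zero by local displacements. Thus
\begin{equation}
\Tr\,\rho\,e^{\xi\cdot\hat R}=e^{q(\xi)},\qquad q(\xi)=\tfrac12\xi^TV\xi,\qquad \xi\in\mathbb R^{2m}.
\label{eq:q}
\end{equation}
We write $V(\hat Q)$ for the variance of an operator $\hat Q$.

Suppose that $\rho$ is not separable for a given division of the modes among parties. There are then finitely many real vectors $u_k$ and a number $0<w<1$ such that~\cite{HE}
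\begin{equation}
\sum_kV(u_k\cdot\hat R)\geq1\quad\mbox{in every product state},\qquad
\sum_ku_k^TVu_k\leq w .
\label{eq:witness}
\end{equation}
To see this, consider the matrices which dominate a direct sum of valid covariance matrices of the parties. They form a closed convex set. It cannot contain $V$, since $\rho$ would then be a mixture of displaced product states~\cite{WW}. The set is stable under adding positive matrices, so a hyperplane separating it from $V$ has a positive semidefinite normal $\sum_ku_ku_k^T$. Rescaling this gives Eq.~(\ref{eq:witness}). The Duan-Simon~\cite{Duan,Simon} and van Loock-Furusawa~\cite{VLF} inequalities are examples, with $w$ equal to the observed variance sum divided by $4$.

For a cut $A|B$ we split $u_k=u_{kA}+u_{kB}$ into its parts on the two sides, and choose $b$ with
\begin{equation}
b^2\geq\sum_k(\sigma_{kA}+\sigma_{kB})^2,\qquad
\sigma_{kA}^2=u_{kA}^TVu_{kA},\quad \sigma_{kB}^2=u_{kB}^TVu_{kB}.
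\end{equation}
Our bounds are expressed through the constants
\begin{equation}
s=w^{-1/4},\qquad \theta=1-w^{1/4},\qquad
\gamma=\frac12\left(\frac{\theta}{1+2sb}\right)^4 .
\label{eq:constants}
\end{equation}
Note that $s>1$ and $\theta=1-1/s=1-s\sqrt w$.

\subsection{Bipartite bound}

\begin{theorem}
\label{th:tail}
Let $\rho$ be an $m$-mode Gaussian state which is entangled across $A|B$. There is a function $C_\psi\in[1,\infty]$, depending only on $\psi$, $V$ and $w$, such that $\int C_\psi\,d\mu\leq\theta^{-m}$ for every decomposition $\mu$ of $\rho$, and
\begin{equation}
\Lambda_d(\psi)\geq\left(\gamma^d/C_\psi\right)^{2/\theta}\qquad\mbox{for all }d\geq1 .
\label{eq:tail}
\end{equation}
In particular, almost every member of every decomposition has infinite Schmidt rank.
\end{theorem}

It follows that $\rho\geq p\sigma$ is impossible for any $p>0$ and any state $\sigma$ of finite Schmidt number. Such a $\sigma$ is an integral over vectors of finite rank~\cite{HSW,Shirokov}, and adding a decomposition of $\rho-p\sigma$ would contradict the theorem. Schmidt number one is the bipartite case of the theorem of Ref.~\cite{SvL}.

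The weaker statement that $\rho$ itself has infinite Schmidt number would also follow from Gaussian optimality of the R\'enyi convex roofs at orders tending to zero. We have not made a detailed comparison with Ref.~\cite{GA2}, and claim no priority for that consequence.

The theorem also settles the question about channels left open in Ref.~\cite{SvL}. A Gaussian channel which is not entanglement breaking gives an entangled Gaussian output when it acts on one half of a product of two-mode squeezed states~\cite{Holevo,SvL}. Each Kraus operator contributes a vector to this output, with Schmidt rank equal to the rank of the operator. Every nonzero Kraus operator of the channel therefore has infinite rank.

\subsection{Tripartite and multipartite bounds}

\begin{theorem}
\label{th:distance}
Let $\rho$ be a fully inseparable $m$-mode Gaussian state, and take for $w$ and $b$ the largest of the values chosen for the individual cuts. Then
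\begin{equation}
\|\rho-\sigma\|_1\geq\left(\theta^m\gamma^d\right)^{2/\theta}
\qquad\mbox{for all }d\geq1\mbox{ and }\sigma\in{\cal S}_d .
\label{eq:distance}
\end{equation}
If each party holds one mode, the least $d$ for which ${\cal S}_d$ contains a state within $\epsilon$ of $\rho$ lies between two positive multiples of $\log(1/\epsilon)$ as $\epsilon\to0$.
\end{theorem}

For $d=1$ this gives an explicit ball around $\rho$ in which every state, Gaussian or not, is genuinely multipartite entangled. For $d=2$ it separates $\rho$ from the GHZ and W classes.

Some Gaussian states are separable across every cut without being fully separable~\cite{Giedke}. Our last result covers these too.

\begin{theorem}
\label{th:parties}
Let $\rho$ be a Gaussian state of any number of parties which is not fully separable. In every decomposition of $\rho$, almost every member has a reduced state of infinite rank for at least two of the parties.
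\end{theorem}

Local operators cannot increase these ranks. Such a state therefore has no part, however small its weight, which can be made from GHZ states, W states or any other finite-dimensional resource by local filtering and shared randomness.

\section{Derivation of the bounds}
\label{sec:derivation}

The first part of Eq.~(\ref{eq:witness}) depends only on the commutation relations. It remains true when the parties hold further modes, and when $\hat R$ is replaced by the collective quadratures of $n$ copies,
\begin{equation}
\hat R^{(n)}=\frac{1}{\sqrt n}\sum_{l=1}^n\hat R_l ,
\label{eq:collective}
\end{equation}
with each party holding all its own copies. The same applies to Lemmas~\ref{lem:filter}, \ref{lem:centre} and \ref{lem:gap} below.

\subsection{Exponential filters}

For a nonzero vector $\psi$ we define
\begin{equation}
Z_\psi(\xi)=\langle\psi|e^{\xi\cdot\hat R}|\psi\rangle\in(0,\infty].
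\end{equation}
When this is finite we set $\psi_\xi=e^{\xi\cdot\hat R/2}\psi$. This filter is a product of operators acting on the separate parties.

\begin{lemma}
\label{lem:filter}
If $Z_\psi(\xi)<\infty$, then $Z_{\psi_\xi}(v)=Z_\psi(\xi+v)$ for all $v$. The function $\log Z_\psi$ is convex.
\end{lemma}

{\em Proof.} Let ${\cal C}$ be the linear span of the coherent states. It is dense, lies in the domain of $e^{v\cdot\hat R/2}$, and is invariant under the unitary group generated by $v\cdot\hat R$. It is therefore a core for $e^{v\cdot\hat R/2}$, so that for every vector $\chi$,
\begin{equation}
Z_\chi(v)=\sup_{c\in{\cal C},\,\|c\|=1}\left|\langle e^{v\cdot\hat R/2}c\,|\chi\rangle\right|^2 ,
\end{equation}
whether or not this is finite. The filters map ${\cal C}$ into itself. On ${\cal C}$, the product $e^{\xi\cdot\hat R/2}e^{v\cdot\hat R/2}$ equals $e^{(\xi+v)\cdot\hat R/2}$ up to a phase, since the commutator of the exponents is an imaginary number. Taking $\chi=\psi_\xi$ gives the identity. Along any line through a point where it is finite, $Z_\psi$ is thus the Laplace transform of a positive spectral measure. H\"older's inequality gives the convexity. $\square$

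The function appearing in Theorem~\ref{th:tail} is
\begin{equation}
C_\psi=\sup_\xi Z_\psi(\xi)\,e^{-sq(\xi)} .
\label{eq:C}
\end{equation}
For a unit vector, $\xi=0$ shows that $C_\psi\geq1$.

\begin{lemma}
\label{lem:envelope}
Every decomposition of $\rho$ satisfies $\int C_\psi\,d\mu\leq\theta^{-m}$.
\end{lemma}

{\em Proof.} Let $g$ be the probability measure on $\mathbb R^{2m}$ with density proportional to $e^{-sq}$. For any $\xi$, a shift of variable gives
\begin{equation}
\int Z_\psi\,dg=e^{-sq(\xi)}\int Z_\psi(\xi+v)\,e^{-s\xi^TVv}\,dg(v).
\end{equation}
We average the last integrand over $v$ and $-v$. The average is at least the geometric mean $[Z_\psi(\xi+v)Z_\psi(\xi-v)]^{1/2}$, which is at least $Z_\psi(\xi)$ by Lemma~\ref{lem:filter}. Hence $C_\psi\leq\int Z_\psi\,dg$. Tonelli's theorem and Eq.~(\ref{eq:q}) now give
\begin{equation}
\int C_\psi\,d\mu\leq\int e^{q}\,dg=(1-1/s)^{-m}=\theta^{-m}.\qquad\square
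\end{equation}

The next step removes the prefactor $C_\psi$, at the cost of a slightly wider envelope.

\begin{lemma}
\label{lem:centre}
Let $\Psi\neq0$ satisfy $Z_\Psi\leq Ce^{sq}$ for some finite $C$. Then $Z_\Psi e^{-s^2q}$ attains its maximum at some $\xi_*$. After normalisation and a local displacement, $\Psi_{\xi_*}$ becomes a unit vector $\Phi$ with
\begin{equation}
Z_\Phi(v)\leq e^{s^2q(v)}\qquad\mbox{for all }v.
\label{eq:subgauss}
\end{equation}
\end{lemma}

{\em Proof.} The function $\log Z_\Psi$ is finite and convex, and hence continuous. Since $s^2>s$, the product $Z_\Psi e^{-s^2q}$ vanishes at infinity, and so has a maximum. By Lemma~\ref{lem:filter}, the normalised vector $\Psi_{\xi_*}$ has generating function
\begin{equation}
\frac{Z_\Psi(\xi_*+v)}{Z_\Psi(\xi_*)}\leq\exp\left[s^2\xi_*^TVv+s^2q(v)\right].
\end{equation}
Displacing $\hat R$ by $-s^2V\xi_*$ removes the linear term. $\square$

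Equation~(\ref{eq:subgauss}) bounds the moments of any $\hat Q=u\cdot\hat R$. Put $\nu^2=s^2u^TVu$. Expansion about $v=0$ gives $\langle\hat Q\rangle=0$ and $\langle\hat Q^2\rangle\leq\nu^2$. The Chernoff bound gives ${\rm Prob}(|Q|>y)\leq2e^{-y^2/2\nu^2}$, which we integrate against $4y^3\,dy$. Thus
\begin{equation}
\|\hat Q\Phi\|\leq\nu,\qquad \|\hat Q^2\Phi\|\leq4\nu^2 .
\label{eq:moments}
\end{equation}
The first of these shows that $\Phi$ violates the variance inequality. The second shows that the violation cannot come from an arbitrarily small entangled admixture.

\begin{lemma}
\label{lem:gap}
If a unit vector $\Phi$ satisfies Eq.~(\ref{eq:subgauss}), its largest Schmidt weight $p$ across $A|B$ obeys $1-p\geq2\gamma$.
\end{lemma}

{\em Proof.} Write $\Phi=\sqrt p\,\phi+\chi$, where $\phi$ is the leading product vector of the Schmidt decomposition and $\|\chi\|^2=1-p$. On either side, the reduced operators of $\sqrt p\,\phi$ and $\chi$ add up to that of $\Phi$. Both vectors therefore have finite quadrature moments. For $\hat Q_{kA}=u_{kA}\cdot\hat R$ we find
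\begin{equation}
\|\hat Q_{kA}\chi\|^2\leq\|\chi\|\,\|\hat Q_{kA}^2\chi\|
\leq\|\chi\|\,\|\hat Q_{kA}^2\Phi\|\leq4s^2\sigma_{kA}^2\sqrt{1-p},
\end{equation}
and similarly for $B$. With $\hat Q_k=u_k\cdot\hat R$, it follows that $(\sum_k\|\hat Q_k\chi\|^2)^{1/2}\leq2sb(1-p)^{1/4}$.

Since $\phi$ is a product state, Eq.~(\ref{eq:witness}) gives $\sum_k\|\hat Q_k\phi\|^2\geq1$. By the triangle inequality and Eq.~(\ref{eq:moments}),
\begin{equation}
\sqrt p\leq\Big(\sum_k\|\hat Q_k(\Phi-\chi)\|^2\Big)^{1/2}\leq s\sqrt w+2sb(1-p)^{1/4}.
\end{equation}
Using $\sqrt p\geq p\geq1-(1-p)^{1/4}$, we obtain $\theta\leq(1+2sb)(1-p)^{1/4}$. $\square$

\subsection{Antisymmetrised copies and the proof of Theorem~\ref{th:tail}}

Lemma~\ref{lem:envelope} gives the bound on the mean of $C_\psi$. It remains to prove Eq.~(\ref{eq:tail}) for a unit vector $\psi$ with $C=C_\psi<\infty$.

Let $P_n$ project the $n$ copies of $A$ onto their antisymmetric subspace, and define $\Psi_n[\psi]=P_n\psi^{\otimes n}$. Inserting the Schmidt decomposition gives
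\begin{equation}
\Psi_n[\psi]=\sum_{|S|=n}\sqrt{\lambda_S}\,|S\rangle_A|S\rangle_B,\qquad \lambda_S=\prod_{j\in S}\lambda_j ,
\label{eq:slater}
\end{equation}
where $|S\rangle$ is the normalised Slater determinant of the Schmidt vectors labelled by the set $S$. The squared norm is the elementary symmetric polynomial $e_n(\lambda)=\sum_{|S|=n}\lambda_S$. These formulae also hold for unnormalised vectors.

We let $E_n(\xi)$ be this polynomial evaluated on the Schmidt weights of the unnormalised vector $\psi_\xi$, with $E_0=1$. Permuting the copies of $A$ leaves $\hat R^{(n)}$ unchanged, so $P_n$ commutes with the collective filters. Consequently $\Psi_n[\psi_\xi]$ is $\Psi_n[\psi]$ filtered with $\hat R^{(n)}$ at the point $\sqrt n\,\xi$, and
\begin{equation}
E_n(\xi)=Z_{\Psi_n[\psi]}(\sqrt n\,\xi)\leq Z_\psi(\xi)^n\leq C^ne^{nsq(\xi)} .
\label{eq:En}
\end{equation}
Since $nq(\xi)=q(\sqrt n\,\xi)$, the vector $\Psi_n[\psi]$ has the same Gaussian envelope in the collective quadratures for every $n$. Only the prefactor grows. We define
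\begin{equation}
M_n=\sup_\xi E_n(\xi)\,e^{-ns^2q(\xi)},
\end{equation}
which is finite, with $M_0=1$ and $M_1\geq1$.

Suppose that $M_n>0$ for some $n\geq1$. By Lemma~\ref{lem:centre}, the supremum is attained at a point $\xi_n$, and the normalised vector $\Psi_n[\psi_{\xi_n}]$ satisfies Eq.~(\ref{eq:subgauss}) after a local displacement. Let $\lambda$ temporarily denote the Schmidt weights of $\psi_{\xi_n}$. The normalised antisymmetrised vector has Schmidt weights $\lambda_S/e_n$, and the largest of these is at least the sum of their squares. Lemma~\ref{lem:gap} therefore gives
\begin{equation}
2\gamma\leq1-\sum_S\frac{\lambda_S^2}{e_n^2}
=\frac{1}{e_n^2}\sum_{S\neq S'}\lambda_S\lambda_{S'}
\leq\frac{2\,e_{n-1}e_{n+1}}{e_n^2}.
\label{eq:key}
\end{equation}
For the last step, note that each monomial in the sum over $S\neq S'$ has $n-j$ squared variables and $2j$ unsquared ones, for some $j\geq1$. It occurs $\binom{2j}{j}$ times in that sum and $\binom{2j}{j-1}$ times in $e_{n-1}e_{n+1}$. The ratio of these numbers is $(j+1)/j\leq2$.

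Equation~(\ref{eq:key}) states that $E_{n-1}E_{n+1}\geq\gamma E_n^2$ at $\xi_n$. Multiplying by $e^{-2ns^2q(\xi_n)}$, we find
\begin{equation}
M_{n-1}M_{n+1}\geq\gamma M_n^2 .
\end{equation}
By induction every $M_n$ is positive, with $M_{n+1}/M_n\geq\gamma^n$, so that
\begin{equation}
M_n\geq\gamma^{n(n-1)/2}.
\label{eq:Mlower}
\end{equation}

We now return to the unfiltered vector. Since $\xi=\theta\cdot0+s^{-1}(s\xi)$, Lemma~\ref{lem:filter} and Eq.~(\ref{eq:En}) give
\begin{equation}
E_n(\xi)\leq E_n(0)^\theta E_n(s\xi)^{1/s}\leq E_n(0)^\theta\,C^{n/s}e^{ns^2q(\xi)} .
\end{equation}
Hence $M_n\leq E_n(0)^\theta C^{n/s}$. Every set of $2d$ indices contains at least $d$ which exceed $d$, and the Schmidt weights of $\psi$ sum to one. This gives $E_{2d}(0)\leq\Lambda_d(\psi)^d$. Setting $n=2d$ in Eq.~(\ref{eq:Mlower}) and taking the $d$th root,
\begin{equation}
\Lambda_d(\psi)^\theta\geq\gamma^{2d-1}C^{-2/s}\geq\gamma^{2d}C^{-2},
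\end{equation}
which is Eq.~(\ref{eq:tail}). $\square$

\subsection{Proof of Theorem~\ref{th:distance}}

By continuity we may take $\sigma=\sum_i|\phi_i\rangle\langle\phi_i|$ to be a finite sum, where each unnormalised $\phi_i$ has rank at most $d$ across some cut. We purify it as $\sum_i|\phi_i\rangle|i\rangle$ in an infinite-dimensional ancilla, setting the remaining $\phi_i$ to zero.

By Uhlmann's theorem~\cite{Uhlmann}, $\rho$ has a purification $\sum_i\sqrt{p_i}\,|\psi_i\rangle|i\rangle$, with unit vectors $\psi_i$, whose overlap with this one is $f=\|\sqrt\rho\sqrt\sigma\|_1$. The Fuchs-van de Graaf inequality~\cite{FvdG}, $2-2f\leq\|\rho-\sigma\|_1$, then gives
\begin{equation}
\|\rho-\sigma\|_1\geq\sum_i\|\sqrt{p_i}\,\psi_i-\phi_i\|^2\geq\sum_ip_i\Lambda_d(\psi_i),
\end{equation}
where each tail is taken across the cut belonging to $\phi_i$. The pairs $(p_i,\psi_i)$ form a decomposition of $\rho$. With a common $w$, the function $C_\psi$ is the same for every cut. Theorem~\ref{th:tail} and Jensen's inequality bound the last sum below by
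\begin{equation}
\gamma^{2d/\theta}\sum_ip_iC_{\psi_i}^{-2/\theta}
\geq\gamma^{2d/\theta}\Big(\sum_ip_iC_{\psi_i}\Big)^{-2/\theta}
\geq\left(\theta^m\gamma^d\right)^{2/\theta}.
\end{equation}
This proves Eq.~(\ref{eq:distance}), and hence the lower bound on $d$.

For the upper bound, we project each mode onto its lowest $d$ number states and renormalise. With one mode per party the result lies in ${\cal S}_d$. Its distance from $\rho$ is at most $2\sqrt{\delta_d}$, where $\delta_d$ is the probability that some mode contains $d$ or more photons. The photon-number distribution of a Gaussian state has an exponentially decaying tail, so $d$ of order $\log(1/\epsilon)$ is sufficient. $\square$

\subsection{Proof of Theorem~\ref{th:parties}}

We take $u_k$ and $w$ in Eq.~(\ref{eq:witness}) for the division into all $N$ parties. By Lemma~\ref{lem:envelope}, $C_\psi$ is finite almost everywhere. Suppose that some $\psi$ with finite $C_\psi$ has reduced states of finite rank for parties $1,\ldots,N-1$.

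Let $n$ be the rank for party $1$, and antisymmetrise that party in $\psi^{\otimes n}$. Only one term survives in Eq.~(\ref{eq:slater}), so the result is nonzero and party $1$ factorises from the rest. By Eq.~(\ref{eq:En}), it satisfies $Z\leq C_\psi^ne^{sq}$ in the collective quadratures. The reduced states of parties $2,\ldots,N-1$ still have finite rank, since their supports lie in tensor powers of the original ones.

We repeat this operation on the new vector for party $2$, and so on. A party which has factorised remains so, because the later projectors do not act on it. After $N-1$ steps we have a nonzero product vector with $Z\leq C'e^{sq}$ for a finite $C'$. The vector $\Phi$ obtained from it by Lemma~\ref{lem:centre} is again a product. Equations~(\ref{eq:witness}) and (\ref{eq:moments}) then give $1\leq s^2w=\sqrt w$, which is a contradiction. $\square$

\section{Two symmetric models with loss}
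\label{sec:symmetric}

The first system of Ref.~\cite{OC} is a parametric amplifier with Hamiltonian $i\hbar\kappa\sum_{i<j}(\hat a_i^\dag\hat a_j^\dag-\hat a_i\hat a_j)$. The second mixes three squeezed beams, with variances $e^{\pm r}$, on two beamsplitters~\cite{Aoki}. In both, the mode $(\hat a_1+\hat a_2+\hat a_3)/\sqrt3$ is squeezed in $\hat Y$, and the two modes orthogonal to it are equally squeezed in $\hat X$. We label these by $+$ and $-$.

After each output passes through a loss with transmission $0<\eta\leq1$, these modes remain uncorrelated. Their $\hat X$ and $\hat Y$ variances are
\begin{equation}
x_\pm=1-\eta+\eta e^{\pm2r_\pm},\qquad y_\pm=1-\eta+\eta e^{\mp2r_\pm},
\end{equation}
where $(r_+,r_-)=(2\kappa t,\kappa t)$ for the amplifier and $r_\pm=r/2$ for the beamsplitters. We take $\kappa t$ and $r$ to be positive. The thresholds below come from Simon's criterion~\cite{Simon}, that a two-mode Gaussian state is separable if and only if its partial transpose is positive. Related calculations for noisy and lossy states are given in Refs.~\cite{ASI,Barbosa}.

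In any product state,
\begin{equation}
\tfrac12\sum_{i<j}V(\hat X_i-\hat X_j)+V(\hat Y_1+\hat Y_2+\hat Y_3)=\sum_i\left[V(\hat X_i)+V(\hat Y_i)\right]\geq6 .
\end{equation}
For our outputs the left-hand side is $3(x_-+y_+)<6$. They are never fully separable, and Theorem~\ref{th:parties} applies for every $\eta>0$.

For the cut $1|23$, the mode $(\hat a_2-\hat a_3)/\sqrt2$ decouples and we are left with two modes. In the $\pm$ basis their covariance blocks are $V_X={\rm diag}(x_+,x_-)$ and $V_Y={\rm diag}(y_+,y_-)$. Transposition of mode $1$ acts on $V_Y$ through a reflection $J$, with $J_{++}^2=J_{--}^2=1/9$ and $J_{+-}^2=8/9$.

The state is entangled when $V_XJV_YJ$ has an eigenvalue below one. Since the determinant of this matrix is at least one, the condition is $1-\Tr(V_XJV_YJ)+\det(V_XV_Y)<0$, or
\begin{equation}
9(x_+y_+-1)(x_-y_--1)<8(x_+-x_-)(y_--y_+).
\end{equation}
We have $x_\pm y_\pm-1=4\eta(1-\eta)\sinh^2r_\pm$, while the right-hand side is $32\eta^2\sinh^2(r_++r_-)$. By symmetry, the output is fully inseparable exactly when
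\begin{equation}
\eta>\eta_3=1-\frac{\sqrt2}{3}\left(\coth r_++\coth r_-\right).
\label{eq:eta3}
\end{equation}
Theorem~\ref{th:distance} applies throughout this range, which includes all $\eta\geq1-2\sqrt2/3\approx0.057$ at any squeezing.

For a pair of outputs, the sum and difference modes are uncorrelated. The difference mode has variances $x_-$ and $y_-$, and the sum mode has $x_s=(2x_++x_-)/3$ and $y_s=(2y_++y_-)/3$. Partial transposition exchanges $y_s$ and $y_-$. As $x_s\geq1$ and $y_-\geq1$ in both models, the pair is entangled exactly when
\begin{equation}
x_-y_s=(1-\eta\alpha)(1+\eta\beta)<1,\qquad
\alpha=1-e^{-2r_-},\quad\beta=\tfrac13\left(2e^{-2r_+}+e^{2r_-}\right)-1 .
\end{equation}
At $\eta=1$ the product is $[1+2e^{-2(r_++r_-)}]/3$, which is always below one. The lossless outputs are therefore never T states, in agreement with Adesso and Illuminati~\cite{AI}. The contrary conclusion of Ref.~\cite{OC} comes from using the Duan-Simon sum with unit gains, for which violation is sufficient but not necessary for entanglement.

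That sum does have an exact meaning here, since it equals
\begin{equation}
V(\hat X_i-\hat X_j)+V(\hat Y_i+\hat Y_j)=4+2\eta(\beta-\alpha).
\end{equation}
If $\beta\leq\alpha$, the pairs are entangled at every transmission. If $\beta>\alpha$, they are separable exactly when $\eta\leq\eta_2=1/\alpha-1/\beta$. The boundary found in Ref.~\cite{OC} thus marks the squeezing above which loss can remove the pairwise entanglement. Explicitly,
\begin{align}
\eta_2&=\frac{z(z^2-5z-2)}{(z-1)(z^2-2z-2)}, & z&=e^{2\kappa t}>\frac{5+\sqrt{33}}{2} && \mbox{(amplifier)},\\
\eta_2&=\frac{z(z-5)}{(z-1)(z-2)}, & z&=e^{r}>5 && \mbox{(beamsplitters)}.
\end{align}
The output is a T state if and only if $\beta>\alpha$ and $\eta_3<\eta\leq\eta_2$. For example, the beamsplitter scheme with $10$~dB of squeezing gives a T state for all $0<\eta\leq25/36$. These states have no entangled pair, yet their genuine tripartite entanglement has infinite dimension.

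\section{The asymmetric model with loss}
\label{sec:asymmetric}

The third system combines downconversion with sum-frequency generation~\cite{OC,Ferraro}. Its equations of motion are
\begin{equation}
\frac{d\hat a_1^\dag}{dt}=\kappa_1\hat a_3,\qquad
\frac{d\hat a_2}{dt}=\kappa_2\hat a_3,\qquad
\frac{d\hat a_3}{dt}=\kappa_1\hat a_1^\dag-\kappa_2\hat a_2 ,
\end{equation}
with $\kappa_1>\kappa_2>0$. Setting $\zeta=\sqrt{\kappa_1^2-\kappa_2^2}$, the coefficients of $\hat a_1^\dag(0)$ in $\hat a_1^\dag(t)$, $\hat a_2(t)$ and $\hat a_3(t)$ are
\begin{equation}
f_1=\frac{\kappa_1^2\cosh\zeta t-\kappa_2^2}{\zeta^2},\qquad
f_2=\frac{\kappa_1\kappa_2(\cosh\zeta t-1)}{\zeta^2},\qquad
f_3=\frac{\kappa_1\sinh\zeta t}{\zeta}.
\end{equation}
The remaining terms contain only $\hat a_2(0)$ and $\hat a_3(0)$. With vacuum inputs and arbitrary transmissions $\tau_j>0$, we find for $j=2,3$
\begin{equation}
\langle\hat a_1^\dag\hat a_1\rangle=\tau_1(f_1^2-1),\qquad
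\langle\hat a_j^\dag\hat a_j\rangle=\tau_jf_j^2,\qquad
\langle\hat a_1\hat a_j\rangle=\sqrt{\tau_1\tau_j}\,f_1f_j .
\end{equation}

Separable states obey $|\langle\hat a_1\hat a_j\rangle|^2\leq\langle\hat a_1^\dag\hat a_1\rangle\langle\hat a_j^\dag\hat a_j\rangle$~\cite{HZ}. Here the left-hand side exceeds the right by $\tau_1\tau_jf_j^2$, which is positive for all $t>0$. The pairs $1,2$ and $1,3$ are therefore always entangled, and this system never produces a T state. Every cut separates at least one of these pairs. The output is fully inseparable, and all three theorems apply at every interaction time and every nonzero transmission.

\section{Conclusions}

We have shown that the entanglement of a Gaussian state has infinite dimension in almost every pure component of every decomposition. Rank one was excluded in Refs.~\cite{Yang,SvL}. Our bounds exclude all finite ranks, and show that the distance from a fully inseparable three-mode Gaussian state to the states of entanglement dimension $d$ lies between two decaying exponentials in $d$.

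For the three systems of Ref.~\cite{OC}, the failure of the analogy with GHZ and W states is therefore complete. At any nonzero squeezing and transmission, their outputs contain no component from either class. The presence of entangled pairs still distinguishes W-like outputs from T states, and the latter require a symmetric system, sufficient squeezing and some loss.

The constants in Eq.~(\ref{eq:constants}) are explicit, but far too small to serve as experimental error bars, and we have not found the best exponential rate. When both sides of a cut contain several modes, the true Schmidt tails can decay more slowly than any exponential. Whether their decay is fixed by the least number of two-mode squeezers needed to prepare the state remains to be determined.

\end{document}
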